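\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\uMCM}{\underline{\operatorname{MCM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gl.dim}
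\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{remark}
\newtheorem{remarks}[lemmas]{Remark}

\title[Universality of cyclic quotient singularities]{Universality of the stable categories of cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the higher cluster categories of a finite dimensional algebra of finite global dimension, in all large dimensions, are Calabi-Yau reductions of stable categories of isolated cyclic quotient singularities if and only if the algebra is defined over $\Qbar$. It follows that the absolute Galois group of $\QQ$ acts faithfully on the summands of cluster tilting modules over these singularities, and that their mutation graphs can have arbitrarily many components.
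\end{abstract}
\maketitle

\section{Introduction}
We fix an algebraically closed field $k$ of characteristic zero. Let $a=(a_1,\ldots,a_n)$, $n\ge 3$, be positive integers which are coprime to their sum $m$. Let $\ZZ/m\ZZ$ act on the variables $x_1,\ldots,x_n$ with weights $a_1,\ldots,a_n$ and put
\[
R_a=k[[x_1,\ldots,x_n]]^{\ZZ/m\ZZ}.
\]
This is a Gorenstein ring with an isolated singularity. De Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}, and Amiot, Iyama and Reiten \cite{AIR}, proved that the stable category $\uMCM(R_a)$ of maximal Cohen-Macaulay modules is the generalized cluster category $\Ccal_{n-1}(C_a)$ \cite{Amiot,Guo} of an explicit algebra $C_a$ with only commutativity relations.

One would like to know how much of the theory of cluster categories is visible in commutative algebra in this way. The algebras $C_a$ are very special. On the other hand, each summand $N_0$ of a cluster tilting object in a Calabi-Yau category $\Ccal$ determines a smaller Calabi-Yau category $\Ccal_{N_0}$, the Calabi-Yau reduction \cite{IYo}. Its cluster tilting objects correspond to those of $\Ccal$ which contain $N_0$. So we ask which generalized cluster categories are reductions of some $\uMCM(R_a)$.

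\medskip

In large dimension the only obstruction is the field of definition (see \S\ref{sec:mainproof}).

\begin{theorem}\label{thm:main}
Let $A$ be a finite dimensional $k$-algebra of finite global dimension. The following are equivalent.
\begin{enumerate}
\item $A$ is defined over $\Qbar$.
\item For every sufficiently large $n$ there are weights $a=(a_1,\ldots,a_n)$ with prime sum, an $(n-1)$-cluster tilting object $N_0\oplus N_1$ in $\uMCM(R_a)$, and an exact equivalence
\[
\uMCM(R_a)_{N_0}\cong \Ccal_{n-1}(A)
\]
which sends $N_1$ to the canonical cluster tilting object.
\item $A\cong\Lambda/\Lambda e\Lambda$, where $\Lambda=\End_R(R\oplus N)$ is a non-commutative crepant resolution of a complete isolated Gorenstein quotient singularity $R$ of dimension at least three, and $e\in\Lambda$ is an idempotent.
\end{enumerate}
\end{theorem}

Algebras of infinite global dimension occur as well, as subquotients. We write $[M]$ for the ideal of maps which factor through $\add M$.

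\begin{proposition}\label{prop:all}
A finite dimensional $k$-algebra is defined over $\Qbar$ if and only if it is of the form $\End_{R_a}(M_1)/[M_0]$, where $M_0\oplus M_1$ is a direct summand of an $(n-1)$-cluster tilting module over some $R_a$.
\end{proposition}

These statements have the shape of Belyi's theorem: the rings $R_a$ are spanned by monomials and cluster tilting modules are rigid, yet every algebraic number is needed to describe them. As for dessins d'enfants, this has consequences for the Galois action (see \S\ref{sec:galois}).

\begin{proposition}\label{prop:galois}\
\begin{enumerate}
\item Assume $k=\Qbar$. For every $\sigma\neq 1$ in $\Gal(\Qbar/\QQ)$ there is an indecomposable summand $X$ of a cluster tilting module over some $R_a$ such that $X^\sigma\not\cong X$.
\item For every $s$ there is a ring $R_a$ such that the $(n-1)$-cluster tilting objects of $\uMCM(R_a)$ fall into at least $s$ mutation classes. This holds even if one allows mutation at decomposable summands.
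\end{enumerate}
\end{proposition}

Part (1) cannot happen for $n=3$, since rigid objects are then determined by their index \cite{DK}. Part (2) contrasts with the recent theorem of Nordskova and Van den Bergh \cite{NV} that the non-commutative crepant resolutions of the cone over a del Pezzo surface are connected by mutations.

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item For suitable weights, the incidence algebra of any given Boolean lattice is a convex piece of $C_a$.
\item Any exceptional collection over $\QQ$ is part of a full exceptional collection on a Boolean lattice. This comes from Serre's computation of rational stable homotopy groups.
\item Algebraic numbers are introduced by twisting with one member of a Galois orbit of spherical objects.
\end{itemize}
An embedding of derived categories would not be sufficient. To obtain a Calabi-Yau reduction, the complement of the embedded category must be generated by a presilting object, and we keep track of this at each step.

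The dimension $n$ which we need depends on $A$, and we do not obtain a bound in terms of $\gldim A$ alone. In particular we do not determine which algebras occur in a fixed dimension.

\section{Acknowledgement}
We use the explicit model of \cite{TV,AIR}, Keller's results on Calabi-Yau completions \cite{Keller}, and the comparison of silting reduction with Calabi-Yau reduction by Iyama and Yang \cite{IYa}. It was known that the last two identify the reduction of a cluster category at a stratifying idempotent; see \cite[\S7]{Hanihara}.

The closest universality results known to us are Orlov's embedding of exceptional collections into towers of projective bundles \cite{Orlov} and the universal quivers of Fomin, Igusa and Lee \cite{FIL}. From \cite{Orlov} we borrow the strategy of adding one exceptional object at a time, and the use of Auslander's algebra. The idea that invariance under a symmetry is preserved by mutations, but can be destroyed by a spherical twist, is due to Dugas \cite{Dugas}, who used automorphisms of algebras where we use automorphisms of the ground field.

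\section{Notation and conventions}
In \S\S\ref{sec:prelim}--\ref{sec:boolean} we also work over a subfield $F$ of $k$. A finite dimensional $F$-algebra is \emph{split} if its semisimple quotient is a product of matrix algebras over $F$. Triangulated categories carry their natural DG-enhancements, and equivalences between smooth and proper categories are quasi-equivalences.

We write $\langle U\rangle$ for the thick subcategory generated by $U$. In a semi-orthogonal decomposition $\langle\Dcal_1,\ldots,\Dcal_s\rangle$ there are no maps from right to left. An object $U$ is \emph{presilting} if $\Hom(U,U[i])=0$ for $i>0$, and \emph{silting} if in addition $\langle U\rangle$ is the whole category.

For a finite poset $\Pcal$ we let $D(\Pcal)=D_F(\Pcal)$ be the bounded derived category of functors from $\Pcal$ to finite dimensional $F$-vector spaces. The projective functors $P_p$, with $\RHom(P_p,M)=M(p)$, form a full exceptional collection. The Boolean lattice of all subsets of a finite set $V$ is denoted by $2^V$. If $|V|=t$ then its incidence algebra is denoted by $B_t$. This is the $t$'th tensor power of the algebra of triangular $2\times 2$-matrices, so it has global dimension $t$, and $D(2^V)\cong\Perf(B_t)$.

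\section{Preliminaries}\label{sec:prelim}
\subsection{Silting reduction}\label{sec:silt}
Let $\Tcal$ be a $\Hom$-finite Krull-Schmidt triangulated category which has a silting object, and let $U\in\Tcal$ be presilting. Put
\[
\Zcal=\{X\mid \Hom(U,X[i])=\Hom(X,U[i])=0\text{ for }i>0\}.
\]
By \cite[\S3]{IYa} the quotient functor induces an equivalence $\Zcal/[U]\cong\Tcal/\langle U\rangle$. In particular $\Tcal/\langle U\rangle$ is $\Hom$-finite and Krull-Schmidt, hence idempotent complete. Furthermore for $X\in\Zcal$ the object $U\oplus X$ is (pre)silting in $\Tcal$ if and only if $X$ is (pre)silting in $\Tcal/\langle U\rangle$.

\subsection{Calabi-Yau completions}\label{sec:cy}
For a smooth DG-algebra $B$ let $\Theta_B$ be a cofibrant model of $\RHom_{B^e}(B,B^e)$ and put
\[
\Pi_n(B)=T_B(\Theta_B[n-1]).
\]
This DG-algebra is smooth and $n$-Calabi-Yau \cite{Keller}. If $B$ is a split finite dimensional algebra of global dimension $g$ then we may take $\Theta_B$ to be a finite complex of projective bimodules in degrees $\le g$. So for $n\ge g+2$ the cohomology of $\Pi_n(B)$ lives in degrees $\le 0$, it is finite dimensional in each degree, and $H^0(\Pi_n(B))=B$.

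Assume that $U\in\Perf(B)$ and that the DG-quotient $\Perf(B)/\langle U\rangle$ is quasi-equivalent to $\Perf(B')$. By \cite[Prop.\ 4.2, Thm 4.6]{Keller} there is a functor
\begin{equation}\label{eq:keller}
\Perf(\Pi_n(B))/\langle U\otimes^L_B\Pi_n(B)\rangle\rightarrow\Perf(\Pi_n(B'))
\end{equation}
which is an equivalence up to direct summands. If \S\ref{sec:silt} applies to the left hand side then \eqref{eq:keller} is an equivalence.

\subsection{Cluster categories}\label{sec:cluster}
Let $\Ccal$ be a $\Hom$-finite $(n-1)$-Calabi-Yau category. For $N\in\Ccal$ let $\Zcal_N$ consist of the objects $X$ with $\Hom(N,X[i])=0$ for $0<i<n-1$. The object $N$ is $(n-1)$-cluster tilting if $\Zcal_N=\add N$. For a summand $N_0$ of such an object, the Calabi-Yau reduction is the triangulated category $\Ccal_{N_0}=\Zcal_{N_0}/[N_0]$ \cite{IYo}.

Assume that the cohomology of $\Pi=\Pi_n(B)$ lives in degrees $\le0$ and is finite dimensional in each degree. The category $\Ccal_{n-1}(B)$ is the quotient of $\Perf(\Pi)$ by the modules with finite dimensional total cohomology. Let $\pi$ be the quotient functor. We use the following facts from \cite[\S5]{IYa}. If $T=T_0\oplus T_1$ is any silting object in $\Perf(\Pi)$ then $\pi$ is fully faithful on $\add T$ and $\pi T$ is $(n-1)$-cluster tilting. Moreover there is an exact equivalence
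\begin{equation}\label{eq:iy}
\Ccal_{n-1}(B)_{\pi T_0}\cong\Ucal/\Ucal^{\mathrm{fd}},\qquad \Ucal=\Perf(\Pi)/\langle T_0\rangle,
\end{equation}
which sends $\pi T_1$ to the image of $T_1$. Here
\[
\Ucal^{\mathrm{fd}}=\Bigl\{X\in\Ucal\Bigm| \dim\bigoplus\nolimits_i\Hom_{\Ucal}(T_1,X[i])<\infty\Bigr\}.
\]
In loc.\ cit.\ $\Ucal^{\mathrm{fd}}$ appears as part of a Calabi-Yau triple $(\Ucal,\Ucal^{\mathrm{fd}},\add T_1)$. The above description follows from the axioms: one inclusion from the Calabi-Yau duality, and the other from the fact that $\Ucal^{\mathrm{fd}}$ contains the co-aisle of the t-structure defined by $T_1$.

\subsection{The explicit model}\label{sec:model}
Let $C_a$ be the $F$-algebra with vertices $1,\ldots,m-1$ in which the maps from $j$ to $j'$ are the polynomials in $x_1,\ldots,x_n$ which are homogeneous of degree $j'-j$, where $\deg x_i=a_i$. Put $\Gamma_a=\Pi_n(C_a)$. By \cite[Thm 1.1, Prop.\ 1.3]{TV} (see also \cite{AIR}) the cohomology of $\Gamma_a$ lives in degrees $\le 0$ and is finite dimensional in each degree, and for $F=k$ one has
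\begin{equation}\label{eq:model}
\uMCM(R_a)\cong\Ccal_{n-1}(C_a).
\end{equation}
The statements about cohomology descend from $k$ to $F$.

Finally, if $R$ is a complete isolated Gorenstein singularity of dimension $n\ge3$ then $\End_R(R\oplus N)$ is a non-commutative crepant resolution if and only if $N$ is maximal Cohen-Macaulay and $(n-1)$-cluster tilting in $\uMCM(R)$ \cite[Thm 5.2.1]{Iyama}. We then call $R\oplus N$ a cluster tilting module.

\subsection{Components with silting complement}\label{sec:prec}
Let $\Acal$ and $\Dcal$ be smooth, proper and idempotent complete. We write
\[
\Acal\prec\Dcal
\]
if $\Dcal$ has a semi-orthogonal decomposition in which one component is equivalent to $\Acal$ and each of the other components has a silting object. This relation is transitive and it is preserved by extension of the ground field.

All components of such a decomposition are admissible, so they can be mutated. Hence we may always assume $\Dcal=\langle\Kcal_1,\ldots,\Kcal_s,\Acal\rangle$. For the same reason, if $\Acal$ is generated by any subcollection of a full exceptional collection in $\Dcal$ then $\Acal\prec\Dcal$: one mutates the other objects out of the way.

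\begin{lemmas}\label{lem:presilt}
If $\Acal\prec\Dcal$ then $\Acal\cong\Dcal/\langle U\rangle$ for a presilting object $U$.
\end{lemmas}
\begin{proof}
Let $U_i$ be silting in $\Kcal_i$. Since $\Dcal$ is proper, $U=\bigoplus_iU_i[l_i]$ is presilting for $l_1\ll\cdots\ll l_s$.
\end{proof}

\section{Reductions of stable categories of Cohen-Macaulay modules}
In this section we deduce the results of the introduction from the following theorem, which is proved in \S\ref{sec:boolean}.

\subsection{General results}
\begin{theorems}\label{thm:boolean}
Assume that $F$ is algebraic over $\QQ$. If $A$ is a split finite dimensional $F$-algebra of finite global dimension then $\Perf(A)\prec\Perf(B_t)$ for all sufficiently large~$t$.
\end{theorems}

To apply it we locate $B_t$ inside the explicit model.

\begin{lemmas}\label{lem:cube}
Let $n>t\ge1$. There are weights $a=(a_1,\ldots,a_n)$ with prime sum, independent of $F$, and a projective $C_a$-module $U_0$ such that
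\[
\Perf(C_a)/\langle U_0\rangle\cong\Perf(B_t).
\]
\end{lemmas}
\begin{proof}
Put $b=t+1$, $L=tb^t$ and $a_i=L+b^i$ for $1\le i\le t$. Let $h=a_1+\cdots+a_t$. Choose $a_{t+1},\ldots,a_n>h$ in such a way that $m=\sum_ia_i$ is prime. Then all $a_i$ are coprime to $m$.

We claim that $x_1\cdots x_t$ is the only monomial of degree $h$. Such a monomial has the form $x_1^{c_1}\cdots x_t^{c_t}$. Note that $tL<h\le(t+1)L$. If $\sum_ic_i>t$ then its degree is larger than $(t+1)L$, and if $\sum_ic_i<t$ then its degree is smaller than $tL$. Thus $\sum_ic_i=t$ and $\sum_ic_ib^i=\sum_ib^i$. As $c_i<b$ we get $c_i=1$ for all $i$.

Let $I$ be the set of vertices which lie on a path from $1$ to $1+h$. By the claim, $\tau\mapsto1+\sum_{i\in\tau}a_i$ is a bijection from the subsets of $\{1,\ldots,t\}$ to $I$, and the full subalgebra of $C_a$ on $I$ is $B_t$.

Let $J$ be the set of vertices which cannot be reached from $1$, and let $J'$ be the complement of $I\cup J$. There are no paths from $I\cup J'$ to $J$, and none from $J'$ to $I$. So the projectives corresponding to $J$, $I$, $J'$ generate the components of a semi-orthogonal decomposition of $\Perf(C_a)$, with $\Perf(B_t)$ in the middle. We let $U_0$ be the sum of the projectives corresponding to $J\cup J'$.
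\end{proof}

\begin{propositions}\label{prop:lift}
Let $A$ be a split finite dimensional $F$-algebra of finite global dimension with $\Perf(A)\prec\Perf(B_t)$. Let $n$ be sufficiently large and let $a$ be as in Lemma \ref{lem:cube}. Then there is a silting object $T_0\oplus T_1$ in $\Perf(\Gamma_a)$ and an exact equivalence
\[
\Perf(\Gamma_a)/\langle T_0\rangle\cong\Perf(\Pi_n(A))
\]
which sends $T_1$ to $\Pi_n(A)$. Moreover $\End(T_1)/[T_0]\cong A$.
\end{propositions}
\begin{proof}
Write $B=B_t$. By Lemma \ref{lem:presilt} we have $\Perf(A)\cong\Perf(B)/\langle U\rangle$ with $U$ presilting. Represent $U$ by a complex of finitely generated projectives which lives in an interval of degrees of length $w$. Take
\[
n\ge\max(t+w+2,\ \gldim A+2).
\]
Put $\theta=\Theta_B[n-1]$ and $U'=U\otimes_B\Pi_n(B)$. We have
\[
\RHom_{\Pi_n(B)}(U',U')=\bigoplus_{j\ge0}\Hom_B(U,U\otimes_B\theta^{\otimes_Bj}).
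\]
The term with $j=0$ has no cohomology in positive degrees. For $j\ge1$ the $j$'th term lives in degrees $\le w+j(t-n+1)<0$. Thus $U'$ is presilting and \eqref{eq:keller} gives
\[
\Perf(\Pi_n(B))/\langle U'\rangle\cong\Perf(\Pi_n(A)).
\]
The object $U_0'=U_0\otimes_{C_a}\Gamma_a$ is in $\add\Gamma_a$, so it is presilting. By Lemma \ref{lem:cube} and \eqref{eq:keller} we get
\[
\Perf(\Gamma_a)/\langle U_0'\rangle\cong\Perf(\Pi_n(B)).
\]

Now we use \S\ref{sec:silt} twice. First we lift $U'$ to an object $U''$ of $\Perf(\Gamma_a)$ such that $T_0=U_0'\oplus U''$ is presilting. Then $\Perf(\Gamma_a)/\langle T_0\rangle\cong\Perf(\Pi_n(A))$. Next we lift the silting object $\Pi_n(A)$ to an object $T_1$ such that $T_0\oplus T_1$ is silting. Finally $\End(T_1)/[T_0]=H^0(\Pi_n(A))=A$.
\end{proof}

For the converse we need that rigid modules have algebraic coefficients.

\begin{lemmas}\label{lem:rigid}
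Let $G\subset\SL_n(\Qbar)$ be finite and put $R^\circ=\Qbar[x_1,\ldots,x_n]^G$ and $R=k[[x_1,\ldots,x_n]]^G$. If $M$ is a maximal Cohen-Macaulay $R$-module with $\Ext^1_R(M,M)=0$ then $M$ is the completion of $M^\circ\otimes_{\Qbar}k$ for a finitely generated graded $R^\circ$-module $M^\circ$.
\end{lemmas}
\begin{proof}
In characteristic zero rigid modules are gradable \cite{KMV}. So $M$ is the completion of a graded maximal Cohen-Macaulay module $M'$ over $R^\circ\otimes k$, which again has no self-extensions.

Let $P\subset R^\circ$ be a graded Noether normalization. Over $P\otimes k$ the module $M'$ is isomorphic to $W\otimes k$ for a graded free $P$-module $W$. The homomorphisms $R^\circ\rightarrow\End_P(W)$ of graded $P$-algebras form an affine scheme $Z$ of finite type over $\Qbar$. The group of graded automorphisms of $W$ acts on $Z$, and $M'$ gives a $k$-point of $Z$. The tangent space of $Z_k$ at this point, modulo the tangent space of the orbit, embeds in $\Ext^1(M',M')=0$. Hence the orbit is open in $Z_k$, and therefore it contains a $\Qbar$-point.
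\end{proof}

\subsection{Proof of the main results}\label{sec:mainproof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. We apply Theorem \ref{thm:boolean} over $\Qbar$ and extend scalars. This gives $\Perf(A)\prec\Perf(B_t)$ over $k$. Let $T_0\oplus T_1$ be as in Proposition \ref{prop:lift}, and let $N_i$ correspond to $\pi T_i$ under \eqref{eq:model}. The equivalence in Proposition \ref{prop:lift} identifies $\Ucal^{\mathrm{fd}}$ with the $\Pi_n(A)$-modules with finite dimensional total cohomology. So \eqref{eq:iy} is the required equivalence.

$(2)\Rightarrow(3)$. Take $n\ge\max(3,\gldim A+2)$ and put $\Lambda=\End_{R_a}(R_a\oplus N_0\oplus N_1)$. This is a non-commutative crepant resolution by \S\ref{sec:model}. Let $e$ be the projection on $R_a\oplus N_0$. Then $\Lambda/\Lambda e\Lambda$ is the endomorphism ring of $N_1$ in $\uMCM(R_a)_{N_0}$, which is $H^0(\Pi_n(A))=A$.

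$(3)\Rightarrow(1)$. A finite subgroup of $\SL_n(k)$ is conjugate to a subgroup of $\SL_n(\Qbar)$, so $R$ is as in Lemma \ref{lem:rigid}. The idempotent $e$ gives a decomposition $R\oplus N=M_0\oplus M_1$ with $A\cong\End_R(M_1)/[M_0]$. Since $\dim R\ge3$ we have $\Ext^1_R(M_i,M_i)=0$. Let $M_i^\circ$ be as in Lemma \ref{lem:rigid}. Then $A$ is the completion of the graded algebra
\[
\bigl(\End_{R^\circ}(M_1^\circ)/[M_0^\circ]\bigr)\otimes_{\Qbar}k.
\]
As $A$ is finite dimensional, completing has no effect.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
The last argument proves the ``if'' part. Conversely let $A$ be defined over $\Qbar$, and assume $(\rad A)^l=0$. Auslander's algebra
\begin{equation}\label{eq:auslander}
\tilde A=\End_A\Bigl(\bigoplus_{i=1}^lA/(\rad A)^i\Bigr)
\end{equation}
is defined over $\Qbar$. It is quasi-hereditary \cite{DR} and hence of finite global dimension, and $A=f\tilde Af$ for an idempotent $f$. By the proof of Theorem \ref{thm:main} we have $\tilde A\cong\End_{R_a}(N_1)/[R_a\oplus N_0]$ with $R_a\oplus N_0\oplus N_1$ cluster tilting. Since $R_a$ is complete, $f$ lifts to an idempotent endomorphism of $N_1$. We let $M_1$ be its image and put $M_0=R_a\oplus N_0$.
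\end{proof}

\subsection{Application to the Galois action and to mutations}\label{sec:galois}
Let $X\oplus Y$ be a basic cluster tilting object. Its mutations at $X$ are obtained by replacing each indecomposable summand of $X$ by the cone of its minimal left $\add Y$-approximation, or dually by the cocone of its minimal right $\add Y$-approximation. The new summands are again indecomposable \cite{IYo}.

For $\lambda\neq0,1$ let $A_\lambda$ be the canonical algebra of type $(2,2,2,2)$ with parameter $\lambda$. Its quiver consists of four paths $p_1,\ldots,p_4$ of length two from a common source to a common sink, and the relations are $p_3=p_1-p_2$ and $p_4=p_1-\lambda p_2$. It has global dimension two. The four paths span four lines in a two dimensional space, so the isomorphism class of $A_\lambda$ determines the $j$-invariant $j(\lambda)$ of this configuration. Recall that $j(\mu)=j(\lambda)$ means
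\begin{equation}\label{eq:j}
\mu\in\{\lambda,\ 1-\lambda,\ 1/\lambda,\ 1/(1-\lambda),\ \lambda/(\lambda-1),\ (\lambda-1)/\lambda\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:galois}]
(1) The Galois group acts on $R_a$ through the coefficients, and hence on isomorphism classes of modules. Since $j$ takes every value in $\Qbar$, we can choose $\lambda$ with $\sigma(j(\lambda))\neq j(\lambda)$. Write $A_\lambda\cong\End_{R_a}(M_1)/[M_0]$ as in Proposition \ref{prop:all}. If $\sigma$ fixed all indecomposable summands of $M_0\oplus M_1$ then we would have $A_{\sigma(\lambda)}\cong A_\lambda$, which is false.

(2) Choose distinct primes $q_1,\ldots,q_s$. Put $F_i=\QQ(\sqrt{q_i})$ and let $A_i$ be the $F_i$-algebra $A_{\sqrt{q_i}}$. By Theorem \ref{thm:boolean} there is a $t$ with $\Perf(A_i)\prec\Perf(B_t)$ over $F_i$ for all $i$. Hence we can apply Proposition \ref{prop:lift} to all $A_i$ with the same $n$ and $a$. We obtain silting objects $T^i=T^i_0\oplus T^i_1$, defined over $F_i$, with $\End(T^i_1)/[T^i_0]\cong A_i$. Put
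\[
N^i=\pi(T^i\otimes_{F_i}k)\in\Ccal_{n-1}(C_a).
\]
This is a cluster tilting object. By \eqref{eq:model} it suffices to show that the basic objects associated to the $N^i$ are in different mutation classes.

Since $\Gamma_a$ is defined over $\QQ$, the group $\Aut(k)$ acts on $\Ccal_{n-1}(C_a)$ by semilinear exact equivalences. Call an object \emph{$\sigma$-fixed} if each of its indecomposable summands is isomorphic to its image under $\sigma$. Minimal approximations are unique up to isomorphism, so this property is preserved by mutation.

We claim that $N^i$ is $\sigma$-fixed for $\sigma\in\Aut(k/F_i)$. The number of non-isomorphic indecomposable summands of a silting object is the rank of the Grothendieck group \cite{AI}. For $\Perf(\Gamma_a)$ this rank is $m-1$, both over $F_i$ and over $k$. Non-isomorphic indecomposable objects do not acquire common summands after extending scalars. So each indecomposable summand of $T^i$ becomes a sum of copies of a single indecomposable object, which is then fixed by $\sigma$. As $\pi$ is fully faithful on $\add(T^i\otimes k)$, the claim follows.

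Now let $i'\neq i$ and choose $\sigma\in\Aut(k/F_i)$ with $\sigma(\sqrt{q_{i'}})=-\sqrt{q_{i'}}$. If $N^{i'}$ were $\sigma$-fixed then, as in (1), we would get $j(-\sqrt{q_{i'}})=j(\sqrt{q_{i'}})$. This contradicts \eqref{eq:j}. Thus $N^i$ and $N^{i'}$ are not related by mutations.
\end{proof}

\begin{remarks}
The summands of the standard cluster tilting module $k[[x_1,\ldots,x_n]]$ are spanned by monomials, so they are fixed by the Galois group. Hence the modules $X$ and $X^\sigma$ in Proposition \ref{prop:galois}(1) have minimal resolutions by these summands with the same terms. Neither of them can be reached from the standard module by mutations.
\end{remarks}

\section{Exceptional collections on Boolean lattices}\label{sec:boolean}
It remains to prove Theorem \ref{thm:boolean}. In this section $F$ is algebraic over $\QQ$.

\subsection{One-point extensions}\label{sec:onepoint}
Let $M\in D(\Pcal)$. We denote by
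\[
D(\Pcal)[M]=\langle D(\Pcal),E\rangle
\]
the category obtained by gluing an exceptional object $E$ to $D(\Pcal)$, in such a way that $\RHom(-,E)$ restricts to $\RHom(-,M)$. It is the category of perfect modules over a triangular matrix DG-algebra, and it depends only on the isomorphism class of $M$ up to shift.

Conversely, assume that a category contains $D(\Pcal)$ and an exceptional object $E$ with $\RHom(E,P_p)=0$ for all $p$. Then the subcategory which they generate is $D(\Pcal)[M]$, where $M$ is the complex of functors $p\mapsto\RHom(P_p,E)$.

\begin{lemmas}\label{lem:induction}
Assume that for every finite poset $\Pcal$ and every $M\in D_F(\Pcal)$ there is a finite poset $\Pcal'$ with $D_F(\Pcal)[M]\prec D_F(\Pcal')$. Then for every proper category $\Acal$ over $F$ with a full exceptional collection there is a finite poset $\Pcal$ with $\Acal\prec D_F(\Pcal)$.
\end{lemmas}
\begin{proof}
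We use induction on the length of the collection, the case of length one being trivial. Write $\Acal=\langle\Acal_0,E_0\rangle$ with $E_0$ exceptional. By induction we have $D(\Pcal)=\langle\Kcal_1,\ldots,\Kcal_s,\Acal_0\rangle$, where the $\Kcal_i$ have silting objects. The restriction of $\RHom(-,E_0)$ to $\Acal_0$ is represented by an object $M\in\Acal_0\subset D(\Pcal)$. Then
\[
D(\Pcal)[M]=\langle\Kcal_1,\ldots,\Kcal_s,\Acal_0,E\rangle,
\]
and $\langle\Acal_0,E\rangle\cong\Acal$ since both are glued along the same module. So $\Acal\prec D(\Pcal)[M]\prec D(\Pcal')$.
\end{proof}

\subsection{Rational coefficients}
Here $F=\QQ$. By a \emph{$\Pcal$-complex} we mean a finite simplicial complex $X$ together with non-empty subcomplexes $(X_p)_{p\in\Pcal}$ such that $X_p\subset X_q$ for $p\le q$. The augmented chain complexes of the $X_p$, with rational coefficients, define an object $\tilde C(X_\bullet)$ of $D_\QQ(\Pcal)$.

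\begin{lemmas}\label{lem:realize}
Every object of $D_\QQ(\Pcal)$ is isomorphic to a shift of $\tilde C(X_\bullet)$ for some $\Pcal$-complex $X$.
\end{lemmas}
\begin{proof}
The zero object is obtained by taking all $X_p$ equal to a point. Every object of $D_\QQ(\Pcal)$ is a bounded complex of projectives, so it is built from zero by finitely many operations of the form $M\mapsto\cone(P_p[j]\rightarrow M)$. Hence it suffices to realize the cone of a map
\[
z\in\Hom(P_p[j],\tilde C(X_\bullet))=\tilde H_j(X_p,\QQ).
\]

Replacing $X$ and all $X_q$ by their suspensions shifts $\tilde C(X_\bullet)$ by one. By Serre's theorem \cite{Serre} the Hurewicz map from the stable homotopy groups of a finite complex to its reduced homology is a rational isomorphism. So after suspending sufficiently often we may assume that $j\ge1$ and that there is a map $\varphi:S^j\rightarrow X_p$ with $\varphi_*[S^j]=cz$ for a non-zero integer $c$.

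We may take $\varphi$ to be simplicial for some triangulation of $S^j$. Let $Y$ be its simplicial mapping cone (see \cite[\S2.C]{Hatcher}). This is a finite simplicial complex which contains $X_p$, and each simplex of $Y$ outside $X_p$ contains a new vertex. Put $X'=X\cup_{X_p}Y$ and
\[
X'_q=\begin{cases}X_q\cup Y&\text{if $q\ge p$,}\\X_q&\text{otherwise.}\end{cases}
\]
Then $X'$ is a $\Pcal$-complex and
\[
\tilde C(X'_\bullet)/\tilde C(X_\bullet)=P_p\otimes C(Y,X_p)\cong P_p[j+1].
\]
The connecting map $P_p[j]\rightarrow\tilde C(X_\bullet)$ is determined by its value at $p$, which is $\pm cz$. Hence $\tilde C(X'_\bullet)\cong\cone(z)$.
\end{proof}

\begin{propositions}\label{prop:rational}
If $\Acal$ is a proper category over $\QQ$ with a full exceptional collection then $\Acal\prec D_\QQ(\Pcal)$ for some finite poset $\Pcal$.
\end{propositions}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:induction}. By Lemma \ref{lem:realize} we may assume $M=\tilde C(X_\bullet)$. Let $V$ be the set of vertices of $X$. We view simplices as subsets of $V$, and we count the empty set as a simplex of every $X_p$. Put
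\[
\Pcal'=2^V\sqcup\Pcal.
\]
We keep the given orders on the two parts, and we declare $\tau<p$ if $\tau$ is a simplex of $X_p$. This is a partial order. The projectives $(P_p)_{p\in\Pcal}$ and $(P_\tau)_{\tau\subset V}$ generate the components of a semi-orthogonal decomposition
\[
D(\Pcal')=\langle D(\Pcal),D(2^V)\rangle.
\]

Let $S_\emptyset\in D(2^V)$ be the simple functor supported at the empty set. We have $\RHom(P_\tau,S_\emptyset)=0$ for $\tau\neq\emptyset$. So $S_\emptyset$, followed by the $P_\tau$ with $\tau\neq\emptyset$, is a full exceptional collection in $D(2^V)$.

The functor $S_\emptyset$ has a Koszul resolution with $P_\tau$ in degree $-|\tau|$. Let $E$ be the corresponding complex of projectives over $\Pcal'$. For $p\in\Pcal$ the complex $\RHom(P_p,E)=E(p)$ has one basis element for each simplex of $X_p$, and its differential is the simplicial boundary. Thus $p\mapsto\RHom(P_p,E)$ is $\tilde C(X_\bullet)[1]$, and we conclude
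\[
D(\Pcal)[M]\cong\langle D(\Pcal),E\rangle\prec D(\Pcal').\qedhere
\]
\end{proof}

\subsection{A spherical object attached to an algebraic number}\label{sec:spherical}
Let $K=\QQ(\alpha)$ be a number field of degree $r\ge2$. Let $f\in\QQ[x,y]$ be the homogenized minimal polynomial of $\alpha$, and let $\Ocal$ be the graded ring $\QQ[x,y]/(f)$. Over $K$ we have
\[
f=ug,\qquad u=x-\alpha y,\qquad g(\alpha,1)\neq0.
\]
Let $\Bcal$ be the $\QQ$-linear category with objects $L_0,\ldots,L_{r+1}$ and $\Hom(L_i,L_j)=\Ocal_{j-i}$. These objects form a full exceptional collection in $\Perf(\Bcal)$. We indicate extension of scalars by a subscript $K$. In $\Perf(\Bcal_K)$ we consider the complex
\[
S=\bigl(L_0\xrightarrow{u}L_1\xrightarrow{g}L_r\xrightarrow{u}L_{r+1}\bigr)
\]
with $L_{r+1}$ in degree zero.

\begin{lemmas}\label{lem:spherical}
For all $j$ we have $\RHom(L_j,S)\cong K$ and $\RHom(S,L_j)\cong K[-3]$. In both cases $y$ induces isomorphisms between the spaces for consecutive $j$, and $x$ acts as $\alpha y$. The object $S$ is $3$-spherical.
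\end{lemmas}
\begin{proof}
Write $O=\Ocal_K$. The two complexes are
\begin{align*}
\RHom(L_j,S)&=\bigl(O_{-j}\xrightarrow{u}O_{1-j}\xrightarrow{g}O_{r-j}\xrightarrow{u}O_{r+1-j}\bigr),\\
\RHom(S,L_j)&=\bigl(O_{j-r-1}\xrightarrow{u}O_{j-r}\xrightarrow{g}O_{j-1}\xrightarrow{u}O_{j}\bigr).
\end{align*}
Both are segments of the exact periodic complex whose differentials are alternately $u$ and $g$. The preceding terms would be $O_{1-r-j}$ and $O_{j-2r}$. These vanish since $0\le j\le r+1$ and $r\ge2$. So the only cohomology is at the right end, where it is a graded piece of non-negative degree of $O/(u)=K[y]$. This proves the first two statements.

Up to isomorphism there is only one $\Bcal_K$-module which is one dimensional at each object, and on which $y$ is invertible and $x=\alpha y$. Hence the modules $L_j\mapsto\RHom(S,L_j)^*$ and $L_j\mapsto\RHom(L_j,S[3])$ are quasi-isomorphic. In other words the Serre functor sends $S$ to $S[3]$. Finally $\RHom(S,S)$ is computed by the complex
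\[
K\xrightarrow{0}K\xrightarrow{g(\alpha,1)}K\xrightarrow{0}K
\]
in degrees $0,\ldots,3$, so it is $K\oplus K[-3]$.
\end{proof}

Let $\Ecal$ be the bounded derived category of $\QQ$-linear functors from $\Bcal$ to the category of finite dimensional rational representations of $\Pcal$. An object $\Phi\in\Ecal$ extends to an exact functor $\Phi_K:\Perf(\Bcal_K)\rightarrow D_K(\Pcal)$. The next lemma says that, although $\Phi$ is rational, its value on $S$ can be prescribed arbitrarily.

\begin{lemmas}\label{lem:value}
For every $M\in D_K(\Pcal)$ there is a $\Phi\in\Ecal$ with $\Phi(L_0)\cong0$ and $\Phi_K(S)\cong M$.
\end{lemmas}
\begin{proof}
In this proof tensor products are over $\QQ$, and $P_p$ denotes the projective functor over $\QQ$. Put $H_i=\Hom_\Bcal(L_i,-)$. Let $\Ecal'\subset\Ecal$ be the thick subcategory generated by the $H_i\otimes P_p$ with $i\ge1$. Its objects vanish on $L_0$. Let $\Qcal$ be the Verdier quotient of $\Ecal'$ by the cones of the maps
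\[
y\otimes1:H_{i+1}\otimes P_p\rightarrow H_i\otimes P_p\qquad(1\le i\le r,\ p\in\Pcal),
\]
and let $\Qcal^\natural$ be its idempotent completion, which is triangulated \cite{BS}. By Lemma \ref{lem:spherical} the functor $\Phi\mapsto\Phi_K(S)$ kills these cones. So it induces an exact functor
\[
\operatorname{ev}:\Qcal^\natural\rightarrow D_K(\Pcal).
\]

Consider the exact functor
\[
\Psi:D_K(\Pcal)\rightarrow\Qcal,\qquad M\mapsto H_1\otimes M,
\]
where on the right $M$ is viewed as an object of $D_\QQ(\Pcal)$. The maps $y:H_{i+1}\otimes M\rightarrow H_i\otimes M$ are invertible in $\Qcal$ for $1\le i\le r$. So $\xi=xy^{-1}$ is a natural endomorphism of $\Psi$. Since $x$ and $y$ commute, we have $f(\xi,1)=f(x,y)y^{-r}=0$. Thus $K$ acts on $\Psi$ with $\alpha$ acting as $\xi$. The scalars of $M$ give a second action of $K$, which commutes with the first one. Hence $K\otimes K$ acts on $\Psi$.

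Let $\epsilon\in K\otimes K$ be the idempotent for which multiplication induces an isomorphism $\epsilon(K\otimes K)\cong K$. Then $\epsilon\Psi:D_K(\Pcal)\rightarrow\Qcal^\natural$ is exact, being a direct summand of an exact functor. As $\epsilon(K\otimes K)$ has rank one over the first factor, we have
\[
\epsilon\Psi(K\otimes P_p)\cong H_1\otimes P_p\in\Qcal.
\]
Every $M\in D_K(\Pcal)$ is built from the $K\otimes P_p$ by shifts and cones, without taking summands. Hence $\epsilon\Psi(M)$ is isomorphic to an object of $\Qcal$, that is, to the image of some $\Phi\in\Ecal'$.

By Lemma \ref{lem:spherical} we have $\operatorname{ev}\Psi(M)=K\otimes M$, with $\xi$ acting as multiplication by $\alpha$ on the first factor. Therefore
\[
\Phi_K(S)\cong\operatorname{ev}(\epsilon\Psi(M))\cong\epsilon(K\otimes M)\cong M.\qedhere
\]
\end{proof}

\subsection{Algebraic coefficients}
\begin{propositions}\label{prop:algebraic}
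If $\Acal$ is a proper category over $F$ with a full exceptional collection then $\Acal\prec D_F(\Pcal)$ for some finite poset $\Pcal$.
\end{propositions}
\begin{proof}
Again we check the hypothesis of Lemma \ref{lem:induction}. An object $M\in D_F(\Pcal)$ is defined over a number field $K\subset F$, and it suffices to work over $K$. If $K=\QQ$ then we apply Proposition \ref{prop:rational} to $D_\QQ(\Pcal)[M]$. Otherwise let $\Bcal$, $S$ be as in \S\ref{sec:spherical} and let $\Phi$ be as in Lemma \ref{lem:value}.

We glue $D_\QQ(\Pcal)$ and $\Perf(\Bcal)$ along $\Phi$. This yields a proper category
\[
\Dcal=\langle D_\QQ(\Pcal),\Perf(\Bcal)\rangle,\qquad\RHom(P_p,L_i)=\Phi(L_i)(p),
\]
over $\QQ$ with a full exceptional collection. By Proposition \ref{prop:rational} and extension of scalars we have $\Dcal_K\prec D_K(\Pcal')$ for some $\Pcal'$.

Since $S$ is spherical, the twist $T_S$ is an autoequivalence of $\Perf(\Bcal_K)$ \cite{ST}. Hence
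\[
\Dcal_K=\langle D_K(\Pcal),T_S(L_0),\ldots,T_S(L_{r+1})\rangle
\]
with all $T_S(L_i)$ exceptional. Put $E=T_S(L_0)=\cone(S[-3]\rightarrow L_0)$. The complex of functors $p\mapsto\RHom(P_p,E)$ is
\[
\Phi_K(E)=\cone\bigl(\Phi_K(S)[-3]\rightarrow\Phi_K(L_0)\bigr)\cong M[-2].
\]
So $D_K(\Pcal)[M]\cong\langle D_K(\Pcal),E\rangle\prec\Dcal_K\prec D_K(\Pcal')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
Let $\tilde A$ be the algebra \eqref{eq:auslander}, with $A=f\tilde Af$. The indecomposable summands of the modules $A/(\rad A)^i$ have simple tops, so $\tilde A$ is split. It is quasi-hereditary, and hence its standard modules form a full exceptional collection in $\Perf(\tilde A)$.

The subcategory $\langle f\tilde A\rangle\cong\Perf(A)$ is smooth and proper, so it is admissible in $\Perf(\tilde A)$. Its orthogonal is equivalent to $\Perf(\tilde A)/\langle f\tilde A\rangle$, in which the image of $\tilde A$ is silting by \S\ref{sec:silt}. Together with Proposition \ref{prop:algebraic} this gives
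\[
\Perf(A)\prec\Perf(\tilde A)\prec D(\Pcal)
\]
for some finite poset $\Pcal$.

Let $V$ be any finite set which contains $\Pcal$. The map $p\mapsto\{q\in\Pcal\mid q\le p\}$ identifies $\Pcal$ with a full subposet of $2^V$. The corresponding projectives are part of a full exceptional collection in $D(2^V)$, and they generate a copy of $D(\Pcal)$. Hence $D(\Pcal)\prec\Perf(B_t)$ for all $t\ge|\Pcal|$.
\end{proof}

\end{document}
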